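\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CM}{\mathrm{CM}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\astar}{\alpha_*}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Log}{Log}
\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1}\ }

\title[The Alzer--Berg boundary by power series]{On the Alzer--Berg problem:
a power-series proof of the optimal Bernstein boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krasniqi showed that $(1+a/x)^{x+b}$ is a Bernstein function exactly when
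$-1<b\le0$ and $0<a\le A(b)$, where $A$ is continuous and strictly increasing.
We give a shorter proof of his boundary theorem, including its two-sided bounds
and its statement about zeros of the Laplace density.
The derivative is expanded as a power series, and positivity of the density is
passed between parameter pairs by rescaling this series and multiplying it by
one with nonnegative coefficients.
This excludes gaps and yields the sharp linear sufficient condition.
A separate integral identity gives monotonicity of the boundary and the improved
bound $A(b)\le A(0)+b$.
No regularized integral, asymptotic expansion of the density or machine
computation is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background of the problem}
A smooth function $g$ on $(0,\infty)$ is \emph{completely monotone}, written
$g\in\CM$, when $(-1)^ng^{(n)}\ge0$ for all $n\ge0$.
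The class $\BF$ of \emph{Bernstein functions} consists of the smooth $f\ge0$
with $f'\in\CM$.
Let
\[
F_{a,b}(x)=\left(1+\frac ax\right)^{x+b},\qquad a>0,\quad b\in\R,\quad x>0.
\]
The problem of Alzer and Berg \cite[p.~458]{AB} is to decide when
$e^a-F_{a,b}\in\CM$.
As $F_{a,b}$ is positive and tends to $e^a$ at infinity, this is the same as
deciding when $F_{a,b}\in\BF$.

\subsection{The critical exponent and the two-parameter solution}
The case $b=0$, singled out by Berg \cite{Berg}, is governed by the number
\[
\astar=\sup\{a>0:F_{a,0}\in\BF\}.
\]
Computations in \cite{SKJ,BMP} give $\astar\approx2.2996564$; we never use this
value.
For $b=0$, Berg, Massa and Peron \cite{BMP} represented the Laplace density by a
contour integral and by an entire power series.
Berg and Pedersen \cite{BP} expanded the logarithmic derivative of $F'_{a,0}$ in
terms of a moment sequence $(t_k)$, and determined when $F'_{a,0}$ is
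logarithmically completely monotone.
Their sequence is central to Section~\ref{sec:transfer}.

The full parameter region was described by Krasniqi \cite[Theorem~17]{Kr}, whose
proof is the only earlier one we know.
It is based on a twice regularized integral for the density.
The lower bound for the boundary comes from the sign pattern of a trigonometric
kernel and a quartic Taylor estimate.
These require $2\le\astar\le7/3$, and the upper inequality is certified by a
rational number with a 47-digit denominator.
Gaps are excluded by Volterra identities and a perturbation argument at the
zeros of the density.

\subsection{Main result and scope}
We prove Krasniqi's boundary theorem in full as Theorem~\ref{thm:boundary}.
The main tool is Lemma~\ref{lem:compare}, which deduces strict positivity of a
density from a factorization of power series.
One factorization excludes gaps.
A second reaches the line $a=\astar(1+b)$, using only the upper bound
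$\astar\le3$.
An integral identity then shows that $A(b)-b$ is nondecreasing, which is
stronger than the monotonicity asserted in \cite{Kr}.

From \cite{Kr} we take the normalization, the choice of the comparison line, the
two logarithmic-convexity tests of Section~\ref{sec:necessary}, and the use of
positive tails to perturb a positive density.
No result of that paper is assumed.
Beyond textbook facts, the only quoted result is Kaluza's theorem on reciprocal
power series.

\subsection{Organization and notation}
Sections~\ref{sec:necessary} and~\ref{sec:density} contain the necessary
conditions and the density.
Section~\ref{sec:transfer} proves the linear sufficient condition, and
Section~\ref{sec:monotone} proves two monotonicity properties.
The main theorem follows in Section~\ref{sec:boundary}.

We put $c=-b$ and call $(a,c)$ \emph{admissible} if $F_{a,-c}\in\BF$.
Equivalently, the function
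\begin{equation}\label{eq:G}
G_{a,c}(y)=e^{-a}F_{a,-c}(ay)=e^{-a}\left(1+\frac1y\right)^{ay-c}
=\exp\left(-\int_0^1\frac{ar+c}{y+r}\dd r\right)
\end{equation}
belongs to $\BF$.
For power series, $f\succeq g$ means that $f-g$ has nonnegative coefficients.

We use the following standard facts \cite{SSV,Widder}.
The class $\CM$ consists of the Laplace transforms of positive measures, and a
signed measure is determined by its Laplace transform.
Products, positive mixtures and exponentials of completely monotone functions
are completely monotone.
If $f\in\BF$, then $f(y)/y\in\CM$.
Finally, by the Cauchy--Schwarz inequality, a function $g\in\CM$ that is not of
the form $Ce^{-sy}$ satisfies $(\log g)''>0$ everywhere.

\section{Necessary conditions on the parameters}\label{sec:necessary}
Set
\[
K_0=\frac{30\log3-28}{(3\log3-2)^2},\qquad
U(b)=\min\bigl\{K_0+b,\ 2(1+b)+2\sqrt{1+b}\bigr\}.
\]

\begin{proposition}[Two convexity tests]\label{prop:necessary}
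If $(a,c)$ is admissible, then $0\le c<1$ and $a<2(1-c)+2\sqrt{1-c}$.
If $(a,0)$ is admissible, then $a<K_0<3$.
\end{proposition}
\begin{proof}
Write $G=G_{a,c}$, $\ell=\log G$ and $\delta=1-c$.
Since $G$ is nondecreasing and $G(y)\sim e^{-a}y^c$ as $y\downarrow0$, we have
$c\ge0$.
Differentiation gives
\[
\ell'(y)=a\log\left(1+\frac1y\right)-\frac{ay-c}{y(1+y)},\qquad
\ell''(y)=-\frac{(a+2c)y+c}{y^2(1+y)^2}.
\]
The completely monotone functions $G(y)/y$ and $G'(y)$ are asymptotic to $1/y$
and $(a/2+c)/y^2$ at infinity, so neither is an exponential.

\proofstep{The quotient.}
For all $y>0$,
\[
0<\left(\log\frac{G(y)}y\right)''=\frac{y^2+(2\delta-a)y+\delta}{y^2(1+y)^2}.
\]
Small values of $y$ rule out $\delta\le0$, and $y=\sqrt\delta$ gives
$a<2\delta+2\sqrt\delta$.

\proofstep{The derivative for $c=0$.}
Let $\lambda=3\log3-2$.
At $y=1/2$ we have $\ell'=a\lambda/3$, $\ell''=-8a/9$ and $\ell'''=80a/27$.
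Hence, at this point,
\[
0<(\ell')^2(\log G')''=\ell'\ell'''-(\ell'')^2+(\ell')^2\ell''
=\frac{8a^2}{81}\,(10\lambda-8-a\lambda^2).
\]
Thus $a<(10\lambda-8)/\lambda^2=K_0$.
From $e^{10/9}>\frac{10}9e>3$ we get $\lambda<4/3$, and so
$\lambda^2(3-K_0)=(4-3\lambda)(2-\lambda)>0$.
\end{proof}

\section{The Laplace density as a power series}\label{sec:density}
\subsection{The positivity criterion}
By \eqref{eq:G}, $G_{a,c}$ is holomorphic outside $[-1,0]$, including at
infinity.
In the variable $\zeta=1/(1+y)$, for $|\zeta|<1$,
\begin{equation}\label{eq:series}
G_{a,c}=\exp\left(-\sum_{k\ge1}\left(c+\frac a{k+1}\right)\frac{\zeta^k}k\right)
=1-\sum_{n\ge0}d_n\zeta^{n+1},
\end{equation}
where this equation defines $d_n=d_n(a,c)$.
Define the entire functions
\[
D_{a,c}(t)=\sum_{n\ge0}d_n\frac{t^n}{n!},\qquad m_{a,c}(t)=e^{-t}D_{a,c}(t).
\]
Note that $D_{a,c}(0)=a/2+c$.
Since $\sum|d_n|\zeta^{n+1}<\infty$ for $0<\zeta<1$, termwise integration gives
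\begin{equation}\label{eq:laplace}
1-G_{a,c}(y)=\int_0^\infty e^{-yt}m_{a,c}(t)\dd t,\qquad y>0,
\end{equation}
with absolute convergence.
As $G_{a,c}\in\BF$ is equivalent to $1-G_{a,c}\in\CM$, uniqueness of Laplace
transforms and continuity yield
\begin{equation}\label{eq:criterion}
(a,c)\text{ is admissible}\quad\Longleftrightarrow\quad
D_{a,c}\ge0\text{ on }[0,\infty).
\end{equation}
In the original variables, $e^a-F_{a,b}$ is the Laplace transform of
\begin{equation}\label{eq:rho}
\rho_{a,b}(t)=ae^{a-at}D_{a,-b}(at).
\end{equation}
By uniqueness, this is the density considered in \cite{Kr}.

Termwise integration of \eqref{eq:series} around a circle also gives
\begin{equation}\label{eq:contour}
m_{a,c}(t)=-\frac1{2\pi i}\oint_{|y+1|=2}e^{ty}G_{a,c}(y)\dd y.
\end{equation}
Therefore $m_{a,c}(t)$ is continuous in $(a,c,t)$.
By \eqref{eq:criterion}, the admissible pairs form a relatively closed subset of
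\[
\Pi=(0,\infty)\times[0,1).
\]

\subsection{Comparison of two densities}
Put
\[
S_{a,c}(\zeta)=\sum_{n\ge0}(n+1)d_n\zeta^n,\qquad
\omega(\zeta)=\sum_{k\ge1}\omega_k\zeta^k,\quad\omega_k=\frac2{(k+1)(k+2)}.
\]
The partial sums of $\omega$ telescope, so that
\begin{equation}\label{eq:B}
B(\zeta):=\frac{1-\omega(\zeta)}{1-\zeta}=\sum_{k\ge0}\frac{2\zeta^k}{k+2}.
\end{equation}
Differentiating \eqref{eq:series} in $\zeta$ gives
$S_{a,c}=G_{a,c}\cdot\bigl(c/(1-\zeta)+aB/2\bigr)$, that is,
\begin{equation}\label{eq:S}
S_{a,c}=\left(c+\frac a2(1-\omega)\right)
\exp\left(\sum_{k\ge1}\left(1-c-\frac a{k+1}\right)\frac{\zeta^k}k\right).
\end{equation}

\begin{lemma}[Comparison by factorization]\label{lem:compare}
Let $(a,c)$ be admissible and let $(a',c')\in\Pi$.
Suppose that, near $\zeta=0$,
\[
S_{a',c'}(\zeta)=R(\zeta)\,S_{a,c}(\theta\zeta),
\]
where $\theta>0$ and $R\succeq0$ is a nonconstant convergent power series.
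Then $D_{a',c'}>0$ on $[0,\infty)$.
\end{lemma}
\begin{proof}
The termwise substitution $\zeta^n\mapsto t^{n+1}/(n+1)!$ takes convergent power
series to entire functions.
It takes $S_{a,c}(\theta\zeta)$ to $tD_{a,c}(\theta t)$, and it turns
multiplication by $\zeta$ into integration from $0$.
With $R=\sum r_k\zeta^k$, we obtain
\[
tD_{a',c'}(t)=r_0\,tD_{a,c}(\theta t)
+\sum_{k\ge1}r_k\int_0^t\frac{(t-s)^{k-1}}{(k-1)!}\,sD_{a,c}(\theta s)\dd s.
\]
For $t>0$ the first term is nonnegative.
Every integral is positive, because $D_{a,c}\ge0$ and $D_{a,c}(0)>0$, and some
$r_k$ with $k\ge1$ is positive.
Finally, $D_{a',c'}(0)=a'/2+c'>0$.
\end{proof}

\subsection{Positivity at large arguments}
\begin{lemma}[Positive tails and stability]\label{lem:tails}
Each point of $\Pi$ has a neighborhood in $\Pi$ and a number $t_*$ such that
$D_{a,c}(t)>0$ for all $(a,c)$ in that neighborhood and all $t\ge t_*$.
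Consequently, the set of $(a,c)$ with $D_{a,c}>0$ on $[0,\infty)$ is open in
$\Pi$.
\end{lemma}
\begin{proof}
Take a compact neighborhood $V\subset\Pi$ of the point, and $\eta\in(0,1)$ with
$a\eta+c<1$ on $V$.
In the cut plane,
\[
G_{a,c}(y)=e^{-a}\exp\bigl((ay-c)\Log(1+1/y)\bigr).
\]
This is bounded near $y=0$ because $c\ge0$.
We may therefore contract the contour in \eqref{eq:contour} to the circle
$|y+1|=1-\eta$ together with the two sides of $[-\eta,0]$.
On this circle $\operatorname{Re}y\le-\eta$, and $G_{a,c}$ is bounded uniformly
on $V$.
On the two sides, $\Log(1+1/y)=\log\frac{1-s}s\mp i\pi$ at $y=-s\pm i0$.
Hence, uniformly for $(a,c)\in V$ and $t\ge0$,
\[
m_{a,c}(t)=\frac{e^{-a}}\pi\int_0^\eta\left(\frac s{1-s}\right)^{as+c}
\sin\bigl(\pi(as+c)\bigr)e^{-st}\dd s+O(e^{-\eta t}).
\]
The integrand is positive.
Keeping only $\eta/4\le s\le\eta/2$ and using compactness, we get
$m_{a,c}(t)\ge C_1e^{-\eta t/2}-C_2e^{-\eta t}$ on $V$, with constants
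$C_1,C_2>0$.
This proves the first assertion.
The second follows from it and from joint continuity on $V\times[0,t_*]$.
\end{proof}

\section{The critical exponent and the linear region}\label{sec:transfer}
\subsection{The Berg--Pedersen sequence}
Kaluza's theorem \cite[Satz~3]{Kaluza}, also stated in \cite[Theorem~1.3]{BVV},
reads as follows.
\emph{If $f=\sum f_k\zeta^k$ satisfies $f_0=1$, $f_k>0$ and
$f_k^2\le f_{k-1}f_{k+1}$ for all $k\ge1$, then $1-1/f\succeq0$.}

Define
\[
\gamma(\zeta)=\sum_{k\ge1}\gamma_k\zeta^k=\frac{\zeta\omega'}{1-\omega},\qquad
T(\zeta)=\sum_{k\ge0}t_k\zeta^k=\frac1{1-\zeta}-\gamma(\zeta).
\]
The numbers $t_k=1,\frac23,\frac59,\frac{67}{135},\dots$ are the moments studied
in \cite{BP}.

\begin{lemma}[Two monotone sequences]\label{lem:sequence}
We have $\gamma_1=1/3$, $\gamma_2=4/9$ and $\gamma_k>1/2$ for $k\ge3$.
The sequence $(k+1)t_k$, $k\ge0$, is strictly increasing.
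\end{lemma}
\begin{proof}
The series \eqref{eq:B} satisfies $\zeta B'+2B=2/(1-\zeta)$.
Logarithmic differentiation of $1-\omega=(1-\zeta)B$ therefore gives
\begin{equation}\label{eq:gamma}
\gamma=\frac\zeta{1-\zeta}+2-\frac2{1-\omega}.
\end{equation}
Thus
\[
(1-\zeta)\gamma=2\left(1-\frac1B\right)-\zeta
=\frac13\zeta+\frac19\zeta^2+\frac8{135}\zeta^3+\cdots.
\]
Kaluza's theorem applies to $B$, so the remaining coefficients are nonnegative.
Hence $\gamma_k$ is nondecreasing, with first values $1/3$, $4/9$ and
$68/135>1/2$.

By \eqref{eq:gamma}, $T=2/(1-\omega)-1$.
It follows that all $t_k$ are positive and that $\zeta T'=(1+T)\gamma$.
Since $T+\gamma=1/(1-\zeta)$, we obtain
\[
(1-\zeta)(\zeta T)'=1+T\cdot(1-\zeta)\gamma\succeq1+\frac\zeta3\,T.
\]
The coefficient of $\zeta^k$ gives $(k+1)t_k-kt_{k-1}\ge t_{k-1}/3>0$ for
$k\ge1$.
\end{proof}

For $\alpha>0$ put
\[
P(\zeta)=\sum_{k\ge1}\left(1-\frac\alpha{k+1}\right)\frac{\zeta^k}k.
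\]
By \eqref{eq:S}, $S_{\alpha,0}=\frac\alpha2e^{\Lambda}$, where
\begin{equation}\label{eq:Lambda}
\Lambda=P+\log(1-\omega)=\sum_{k\ge1}\lambda_k\zeta^k,\qquad
\lambda_k=\frac{(k+1)t_k-\alpha}{k(k+1)}.
\end{equation}
For $\alpha=1$, Lemma~\ref{lem:sequence} gives $\Lambda\succeq0$.
Then all $d_n(1,0)$ are nonnegative, so $(1,0)$ is admissible, as was first
shown in \cite{AB}.
Closedness of the admissible set and Proposition~\ref{prop:necessary} now give
\begin{equation}\label{eq:astar}
(\astar,0)\text{ is admissible},\qquad1\le\astar<K_0<3.
\end{equation}

\subsection{Positivity on the comparison line}
\begin{theorem}[Transfer along the line]\label{thm:transfer}
If $0<\delta<1$, then $D_{\astar\delta,\,1-\delta}>0$ on $[0,\infty)$.
\end{theorem}
\begin{proof}
Take $\alpha=\astar$ in \eqref{eq:Lambda}, and put $\varepsilon=\alpha-2<1$.
By \eqref{eq:S},
\[
S_{\alpha\delta,1-\delta}=\left(1+\frac{\varepsilon\delta}2\right)e^{\Lambda_\delta},
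\qquad\Lambda_\delta=\delta P+\log(1-\sigma\omega),
\]
where $\sigma=\alpha\delta/(2+\varepsilon\delta)\in(0,1)$.
Observe that
\begin{equation}\label{eq:sigma}
\sigma-\delta=\frac\varepsilon2\,\delta(1-\sigma).
\end{equation}
Let $\kappa=\max\{\delta,\sigma\}\in(0,1)$.
We shall find $\theta>0$ such that
\begin{equation}\label{eq:chain}
\Lambda_\delta(\zeta)\succeq\kappa\Lambda(\zeta)\succeq\Lambda(\theta\zeta),
\end{equation}
the second inequality being strict in some coefficient.
Lemma~\ref{lem:compare} then finishes the proof, with $R$ a positive multiple of
$\exp(\Lambda_\delta(\zeta)-\Lambda(\theta\zeta))$.

\proofstep{The first inequality.}
If $\varepsilon\le0$, then $\kappa=\delta\ge\sigma$, and
\[
\Lambda_\delta-\delta\Lambda=\sum_{n\ge1}(\delta-\sigma^n)\frac{\omega^n}n\succeq0.
\]
Suppose that $0<\varepsilon<1$, so that $\kappa=\sigma>\delta$.
Put $\Omega=\sum_{n\ge2}\omega^n/n$.
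For $n\ge2$ we have $\sigma-\sigma^n\ge\delta(1-\sigma)$.
Together with \eqref{eq:sigma}, this gives
\[
\Lambda_\delta-\sigma\Lambda
=\sum_{n\ge2}(\sigma-\sigma^n)\frac{\omega^n}n-(\sigma-\delta)P
\succeq\delta(1-\sigma)\left(\Omega-\frac\varepsilon2P\right).
\]
Since $\zeta\Omega'=\omega\gamma$, the last series has nonnegative coefficients
provided that
\begin{equation}\label{eq:key}
2(k+1)\sum_{j=1}^{k-1}\gamma_j\omega_{k-j}\ge\varepsilon(k-1-\varepsilon),
\qquad k\ge1.
\end{equation}
This is clear for $k=1$.
For $k\ge2$, the right side is
$\varepsilon(k-2)+\varepsilon(1-\varepsilon)\le k-\frac74$.
On the left, use $\omega_1+\dots+\omega_{k-1}=(k-1)/(k+1)$ together with
$\gamma_1=\frac12-\frac16$, $\gamma_2=\frac12-\frac1{18}$ and $\gamma_j>\frac12$
for $j\ge3$.
With the convention $\omega_0=0$, the left side is at least
\[
k-1-\frac{k+1}3\,\omega_{k-1}-\frac{k+1}9\,\omega_{k-2}
\ge k-1-\frac13-\frac4{27}>k-\frac74.
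\]
This proves \eqref{eq:key}.

\proofstep{The second inequality.}
The coefficients of $\kappa\Lambda(\zeta)-\Lambda(\theta\zeta)$ are
$(\kappa-\theta^k)\lambda_k$.
If every $\lambda_k$ is negative, take $\theta=1$.
Otherwise let $N$ be the least index with $\lambda_N\ge0$, and take
$\theta=\kappa^{1/N}$.
By Lemma~\ref{lem:sequence} and \eqref{eq:Lambda}, $\lambda_k$ is negative for
$k<N$ and positive for $k>N$.
The factor $\kappa-\theta^k$ has the same signs and vanishes at $k=N$.
So all the products are nonnegative, and at most one is zero.
\end{proof}

\section{Monotonicity in the parameters}\label{sec:monotone}
\subsection{Decreasing the first parameter}
\begin{proposition}[Absence of gaps]\label{prop:gaps}
If $(a,c)$ is admissible and $0<a'<a$, then $D_{a',c}>0$ on $[0,\infty)$.
\end{proposition}
\begin{proof}
By \eqref{eq:S},
\[
\frac{S_{a',c}}{S_{a,c}}
=\left(\frac{a'}a+\frac{c\,(1-a'/a)}{c+\frac a2-\frac a2\omega}\right)
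\exp\left((a-a')\sum_{k\ge1}\frac{\zeta^k}{k(k+1)}\right).
\]
Since $c\ge0$ and $\omega\succeq0$, this is a nonconstant series with
nonnegative coefficients.
Apply Lemma~\ref{lem:compare} with $\theta=1$.
\end{proof}

\subsection{Moving with a fixed sum of the parameters}
\begin{proposition}[Diagonal monotonicity]\label{prop:diagonal}
If $(a,c)$ is admissible and $0\le c'<c$, then $(a+c-c',c')$ is admissible.
\end{proposition}
\begin{proof}
Let $q=a+c$.
For $0\le p\le c$ and $x>0$, a change of variable in \eqref{eq:G} gives
\[
E_p(x):=G_{q-p,\,p}\left(\frac{x+p}{q-p}\right)
=\exp\left(-\int_p^q\frac s{x+s}\dd s\right).
\]
Since $1-G_{a,c}(y)$ and $G_{a,c}(y)/y$ are completely monotone, so are
$1-E_c(x)$ and $E_c(x)/(x+c)$.
Because $c<1$, the same is true of
\[
\frac{E_p(x)}{x+p}=\frac{E_c(x)}{x+c}\exp\left(\int_p^c\frac{1-s}{x+s}\dd s\right).
\]
Now $\partial_pE_p=pE_p/(x+p)$, and therefore
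\[
1-E_{c'}(x)=1-E_c(x)+\int_{c'}^c\frac{p\,E_p(x)}{x+p}\dd p
\]
is completely monotone.
With $a'=q-c'$, formula \eqref{eq:laplace} shows that $1-E_{c'}$ is the Laplace
transform of $a'e^{-c't}m_{a',c'}(a't)$.
Hence $m_{a',c'}\ge0$, and \eqref{eq:criterion} applies.
\end{proof}

\section{The boundary theorem}\label{sec:boundary}
All assertions below except \eqref{eq:slope} form Theorem~17 of \cite{Kr}.

\begin{theorem}[The optimal boundary]\label{thm:boundary}
There is exactly one function $A:(-1,0]\to(0,\astar]$ such that, for $a>0$ and
$b\in\R$,
\begin{equation}\label{eq:region}
F_{a,b}\in\BF\quad\Longleftrightarrow\quad-1<b\le0\ \text{ and }\ a\le A(b).
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] $A$ is continuous and strictly increasing, $A(0)=\astar$, and
$A(b)\to0$ as $b\downarrow-1$.
\item[(ii)] $\astar(1+b)<A(b)<\min\{\astar,U(b)\}$ for $-1<b<0$.
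\item[(iii)] Let $-1<b\le0$. If $0<a<A(b)$, then $\rho_{a,b}>0$ on $[0,\infty)$.
If $a=A(b)$, then $\rho_{a,b}\ge0$ on $[0,\infty)$, and its zeros there form a
nonempty finite subset of $(0,\infty)$.
\end{enumerate}
In addition,
\begin{equation}\label{eq:slope}
A(b')-A(b)\ge b'-b,\qquad-1<b<b'\le0.
\end{equation}
In particular, $A(b)\le\astar+b$.
\end{theorem}
\begin{proof}
\proofstep{The admissible intervals.}
By Proposition~\ref{prop:necessary}, only $c\in[0,1)$ can occur.
For such a $c$, consider the set of $a$ for which $(a,c)$ is admissible.
It contains $\astar(1-c)$, by \eqref{eq:astar} and Theorem~\ref{thm:transfer}.
It is bounded by Proposition~\ref{prop:necessary}, and it is closed in
$(0,\infty)$.
By Proposition~\ref{prop:gaps} it is an interval $(0,A(-c)]$.
This gives \eqref{eq:region}, the uniqueness of $A$, and $A(0)=\astar$.

\proofstep{Zeros of the density.}
Proposition~\ref{prop:gaps} gives $D_{a,c}>0$ on $[0,\infty)$ for $a<A(-c)$.
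At $a=A(-c)$ the function $D_{a,c}$ is nonnegative and must have a zero, since
otherwise Lemma~\ref{lem:tails} would make a larger $a$ admissible.
It is entire, positive at $0$ and positive for large $t$, so it has only
finitely many zeros on $[0,\infty)$.
In view of \eqref{eq:rho}, this is (iii).

\proofstep{Continuity and monotonicity.}
The set $\{a\le A(-c)\}$ is closed in $\Pi$, so $A$ is upper semicontinuous.
By (iii) and Lemma~\ref{lem:tails}, the set $\{a<A(-c)\}$ is open in $\Pi$, so
$A$ is lower semicontinuous.
Proposition~\ref{prop:diagonal}, applied to $(A(b),-b)$ with $c'=-b'$, gives
\eqref{eq:slope}.
Hence $A$ is strictly increasing, with values in $(0,\astar]$.

\proofstep{The bounds.}
Let $-1<b<0$.
By \eqref{eq:slope} and \eqref{eq:astar},
\[
A(b)\le\astar+b<\min\{\astar,K_0+b\}.
\]
Proposition~\ref{prop:necessary} gives $A(b)<2(1+b)+2\sqrt{1+b}$, which also
yields the limit at $b=-1$.
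Finally, the density at $a=\astar(1+b)$ is strictly positive by
Theorem~\ref{thm:transfer}.
So (iii) forces $\astar(1+b)<A(b)$.
\end{proof}

The sharp linear condition and the contact criterion of \cite{Kr} follow at
once.

\begin{corollary}[Linear region and contact]\label{cor:linear}
The largest constant $C$ such that $F_{a,b}\in\BF$ whenever $-1<b\le0$ and
$0<a\le C(1+b)$ is $C=\astar$.
For $a>0$ and $-1<b\le0$, one has $a=A(b)$ if and only if $\rho_{a,b}$ is
nonnegative on $[0,\infty)$ and has a positive zero.
\end{corollary}
\begin{proof}
The first assertion follows from (ii) and $A(0)=\astar$.
The second follows from \eqref{eq:criterion}, \eqref{eq:region} and (iii).
\end{proof}

\section{Comparison of the bounds and remaining questions}\label{sec:remarks}
Theorem~\ref{thm:boundary} confines the boundary between two lines through the
point $(b,a)=(0,\astar)$:
\[
\astar+\astar b<A(b)\le\astar+b,\qquad-1<b<0.
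\]
The upper line improves both of the earlier bounds $\astar$ and $K_0+b$.

The intermediate results of \cite{Kr} contain some quantitative information that
is not part of the boundary theorem and is not reproved here.
This includes the localization $2<\astar<7/3$, an explicit pointwise lower bound
for the density in the linear region, and its asymptotic behavior at infinity.
We also do not address Krasniqi's conjecture that, for $-1<b<0$, the boundary
density has a single positive zero and that this zero is double.

\end{document}
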